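\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{The approximation factor of PCA bounding boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PCA box of a convex body $K\subseteq\R^n$ is the circumscribed box whose edges are parallel to the principal axes of inertia of $K$. We study the supremum $\lambda(n)$ of the ratio between its volume and the least volume of a box containing $K$. Bounding $\lambda(n)$ from above in arbitrary dimension was left open by Dimitrov, Knauer, Kriegel and Rote. We prove that
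$$
\lambda(n)^{\frac1n}=(1+o(1))\frac{n}{\sqrt{6e\log n}},
$$
and that the same formula holds when the principal axes are computed from the surface area measure on $\partial K$. We also give explicit bounds in every dimension, which show in particular that $\lambda(2)=2$.
\end{abstract}

\maketitle

\section{Introduction and notation}

Hadamard's inequality asserts that for every positive definite $n\times n$ matrix $\Sigma$ and every orthonormal basis $\{v_j\}_{j=1}^n$ of $\R^n$
\begin{equation}\label{eq:Hadamard}
\det\Sigma\leqslant\prod_{j=1}^n\langle\Sigma v_j,v_j\rangle,
\end{equation}
with equality when the $v_j$ are eigenvectors of $\Sigma$. Geometrically, no box containing an ellipsoid is smaller than the one built on its principal axes. We are concerned with how far this is from being true for an arbitrary convex body.

Throughout, $n\geqslant2$ and $K\subseteq\R^n$ is a convex body, that is, a compact convex set with interior points. We write $|\cdot|$ both for volume and for the Euclidean norm, $h_K$ for the support function of $K$, and $w_K(u)=h_K(u)+h_K(-u)$, $u\in\R^n$, for its width function. The box circumscribed about $K$ with edges along an orthonormal basis $\{v_j\}_{j=1}^n$ has volume $\prod_jw_K(v_j)$. Let $b(K)$ be the minimum of this product over all orthonormal bases, and for an orthonormal basis $\mathbf u=\{u_j\}_{j=1}^n$ put
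$$
\rho(K,\mathbf u)=\frac{1}{b(K)}\prod_{j=1}^nw_K(u_j).
$$
Let $\Sigma(K)$ and $\Sigma_\partial(K)$ be the covariance matrices of the uniform probability measure on $K$ and of the normalized surface area measure on $\partial K$, respectively. We define
$$
\lambda(n)=\sup\rho(K,\mathbf u),
$$
where $K$ runs over the convex bodies in $\R^n$ and $\mathbf u$ over the orthonormal bases of eigenvectors of $\Sigma(K)$. The constant $\lambda_\partial(n)$ is defined in the same way with $\Sigma_\partial(K)$ in place of $\Sigma(K)$.

Taking the edges of a box along the eigenvectors of a covariance matrix, that is, by principal component analysis (PCA), is a standard heuristic for the minimum-volume bounding box problem. It underlies, for instance, the OBB-trees of Gottschalk, Lin and Manocha \cite{GLM}. In \cite{DKKR}, Dimitrov, Knauer, Kriegel and Rote analyzed its worst case. They showed that the covariance matrix of a finite point set gives no guarantee at all, even in the plane, and they introduced, for polytopes, the constants $\lambda(n)$ and $\lambda_\partial(n)$, which they denote by $\lambda_{n,n}$ and $\lambda_{n,n-1}$. They proved that
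\begin{equation}\label{eq:DKKR}
2\leqslant\lambda(2)\leqslant2.104,\qquad 2\leqslant\lambda_\partial(2)\leqslant2.737,\qquad 4\leqslant\lambda(3)\leqslant7.81,
\end{equation}
that $\lambda_\partial(3)\geqslant4$, and that both constants are at least $n^{n/2}$ when $n$ is a power of two. They left open the problem of finding upper bounds for $\lambda_\partial(3)$ and for both constants in higher dimensions.

In \cite[Theorem 4.1]{KLS}, Kannan, Lov\'asz and Simonovits showed that a convex body whose covariance matrix is the identity lies between two concentric balls whose radii have ratio $n$. Together with \eqref{eq:Hadamard} this gives $\lambda(n)\leqslant n^n$. Thus $\lambda(n)^{1/n}$ lies, roughly, between $\sqrt n$ and $n$. Our first theorem shows that neither of these is the right order, and it identifies the leading constant.

\begin{thm}\label{thm:solid}
For every $n\geqslant2$,
\begin{equation}\label{eq:solidexplicit}
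\lambda(n)\leqslant\left(\frac{(n+1)(n+2)}{6}\right)^{\frac n2}.
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{eq:solidasymptotic}
\lambda(n)^{\frac1n}=\frac{n}{\sqrt{6e\log n}}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right).
\end{equation}
\end{thm}

Logarithms are natural, and all the constants implicit in the $O$ notation are absolute.

\begin{rmk}
For comparison, the box obtained from successive diameters is within a factor $n!$ of the optimum \cite{BH}, and $(n!)^{1/n}\sim n/e$. The guarantee \eqref{eq:solidasymptotic} is better by a factor of order $\sqrt{\log n}$ per dimension.
\end{rmk}

Inequality \eqref{eq:solidexplicit} is sharp in the plane, so that $\lambda(2)=2$. In Section \ref{sec:low} we deduce this and improve both bounds for $\lambda(3)$ in \eqref{eq:DKKR}.

The surface area measure is not log-concave, and it does not transform covariantly under linear maps. Nevertheless, it leads to the same asymptotic behavior.

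\begin{thm}\label{thm:boundary}
For every $n\geqslant2$,
\begin{equation}\label{eq:boundaryexplicit}
\lambda_\partial(n)\leqslant\left(\frac{n(n+11)}{3}\right)^{\frac n2}.
\end{equation}
Moreover, as $n\to\infty$,
\begin{equation}\label{eq:boundaryasymptotic}
\lambda_\partial(n)^{\frac1n}=\frac{n}{\sqrt{6e\log n}}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right).
\end{equation}
\end{thm}

\begin{thm}\label{thm:boundarylow}
In dimensions two and three,
$$
2\leqslant\lambda_\partial(2)\leqslant\frac83\qquad\text{and}\qquad\frac{125}{27}\leqslant\lambda_\partial(3)\leqslant5\sqrt5<11.19.
$$
\end{thm}

\begin{rmk}
All the lower bounds are approached by centrally symmetric polytopes whose covariance matrices have $n$ distinct eigenvalues. Hence the three theorems remain true if one considers only polytopes, only symmetric bodies, or only bodies whose PCA box is unique. We do not determine the exact value of $\lambda(n)$ for any fixed $n\geqslant3$, nor that of $\lambda_\partial(n)$ for any fixed $n\geqslant2$.
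\end{rmk}

Section \ref{sec:prelim} collects the classical facts and the one-dimensional estimates that we need. Theorem \ref{thm:solid} is proved in Section \ref{sec:solid}, and Section \ref{sec:low} contains its consequences in dimensions two and three. Section \ref{sec:boundary} deals with the surface area measure and contains the proofs of Theorems \ref{thm:boundary} and \ref{thm:boundarylow}.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{S} for the basic theory of convex bodies. We denote by $P_E$ the orthogonal projection onto a subspace $E$, by $\|M\|$ the Hilbert--Schmidt norm of a matrix, by $\cH^k$ the $k$-dimensional Hausdorff measure, and by $\nu$ the outer unit normal of $K$, which is defined $\cH^{n-1}$-almost everywhere on $\partial K$. Note that $w_K=h_{K-K}$.

Let $u\in S^{n-1}$ and $K_t=\{x\in K:\langle x,u\rangle=t\}$. On the interval $(-h_K(-u),h_K(u))$, whose length is $w_K(u)$, the function $|K_t|^{1/(n-1)}$ is concave by Brunn's theorem. Let $s(t)$ be the $\cH^{n-2}$-measure of the relative boundary of $K_t$. If $n=2$, then $s\equiv2$. If $n\geqslant3$, then $s^{1/(n-2)}$ is concave on the same interval, by the monotonicity of surface area and the Brunn--Minkowski inequality for quermassintegrals \cite[Theorem 7.4.5]{S}. The coarea formula \cite[Theorem 3.2.22]{F} gives, for every Borel function $\phi\geqslant0$,
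\begin{equation}\label{eq:coarea}
\int_{\partial K}\phi(\langle x,u\rangle)\sqrt{1-\langle\nu,u\rangle^2}\,d\cH^{n-1}=\int_{-h_K(-u)}^{h_K(u)}\phi(t)s(t)\,dt.
\end{equation}
We also use Cauchy's projection formula in the following form. If $\theta\in S^{n-1}$ and $x_\pm(z)$ are the endpoints of the chord $K\cap(z+\R\theta)$, then for every Borel function $g\geqslant0$
\begin{equation}\label{eq:Cauchy}
\int_{\partial K}g\,|\langle\nu,\theta\rangle|\,d\cH^{n-1}=\int_{P_{\theta^\perp}K}\big(g(x_+(z))+g(x_-(z))\big)\,dz.
\end{equation}

The next two lemmas are moment inequalities of a classical kind (see \cite{FG} for a general approach to such problems). We claim no novelty for them, and include proofs because we need the exact constants. The quantile function of a random variable $X$ is $Q(a)=\inf\{t:\Prob(X\leqslant t)\geqslant a\}$, $0<a<1$.

\begin{lemma}\label{lem:variance}
Let $X$ have a density $f$ which is positive on an open interval of length $w$ and vanishes outside it. Assume that on this interval either $f^{1/(p-1)}$ is concave for some $p>1$, or $f$ is constant, in which case we put $p=1$. Then
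$$
\frac{w^2}{2(p+1)(p+2)}\leqslant\Var X\leqslant\frac{w^2}{12}.
$$
\end{lemma}

\begin{proof}
We may take the interval to be $(0,1)$. For $v,t\in(0,1)$ concavity gives $f(vt)\geqslant v^{p-1}f(t)$, and so $\Prob(X\leqslant vt)\geqslant v^p\Prob(X\leqslant t)$. Let $m$ be the median of $X$, let $0<a<\frac12$ and put $v=(2a)^{1/p}$. Then $Q(a)\leqslant vm$. The same argument for $1-X$ gives $Q(1-a)\geqslant1-v(1-m)$. Thus $Q(1-a)-Q(a)\geqslant1-(2a)^{1/p}$, and
\begin{align*}
\Var X&=\int_0^{1/2}\big((Q(a)-\E X)^2+(Q(1-a)-\E X)^2\big)\,da\\
&\geqslant\frac12\int_0^{1/2}\big(1-(2a)^{1/p}\big)^2\,da=\frac1{2(p+1)(p+2)}.
\end{align*}

For the upper bound, choose $t\in\R$ so that the probability density $g(x)=ce^{2tx}$ on $(0,1)$ has the same mean as $f$. We may assume that $f\neq g$. Since $\log f-\log g$ is concave, $\{f>g\}$ is an interval, with endpoints $\alpha$ and $\beta$, say. Integrating the inequality $(x-\alpha)(x-\beta)(f-g)\leqslant0$, we see that $\Var X$ is at most the variance of $g$. This variance is $\frac1{12}$ if $t=0$, and $\frac14(t^{-2}-\sinh^{-2}t)$ otherwise. It remains to check that $(1-t^2/3)\sinh^2t\leqslant t^2$. This holds because $\sinh^2t=\sum_{j\geqslant1}c_jt^{2j}$ with $c_1=1$ and $c_{j+1}/c_j=4/((2j+1)(2j+2))\leqslant\frac13$.
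\end{proof}

By Brunn's theorem, Lemma \ref{lem:variance} applies with $p=n$ to the marginals of the uniform measure on $K$. Hence, for every $u\in\R^n$,
\begin{equation}\label{eq:widths}
\frac{w_K(u)^2}{2(n+1)(n+2)}\leqslant\langle\Sigma(K)u,u\rangle\leqslant\frac{w_K(u)^2}{12}.
\end{equation}

\begin{lemma}\label{lem:convex}
Let $Z$ be uniformly distributed in a convex body $P\subseteq\R^p$, and let $\phi:P\to[0,1]$ be a convex function which vanishes at some point. Then $Y=\phi(Z)$ satisfies
$$
\Var Y\geqslant\frac{(\E Y)^2}{p(p+2)}.
$$
\end{lemma}

\begin{proof}
The homothety of ratio $v\in(0,1)$ centered at a zero of $\phi$ maps $\{\phi\leqslant t\}$ into $\{\phi\leqslant vt\}$. So $\Prob(Y\leqslant vt)\geqslant v^p\Prob(Y\leqslant t)$, and the quantile function of $Y$ satisfies $Q(v^pa)\leqslant vQ(a)$. Therefore $\psi(r)=Q(r^p)/r$ is non-decreasing. If $\xi$ has density $pr^{p-1}$ on $(0,1)$, then $Y$ is distributed as $\xi\psi(\xi)$. Chebyshev's integral inequality, for the measure $\xi\,d\Prob$, gives $\E[\xi^2\psi(\xi)]\,\E\xi\geqslant\E\xi^2\,\E Y$. By the Cauchy--Schwarz inequality,
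$$
\E Y^2\geqslant\frac{(\E[\xi^2\psi(\xi)])^2}{\E\xi^2}\geqslant\frac{\E\xi^2}{(\E\xi)^2}(\E Y)^2=\frac{(p+1)^2}{p(p+2)}(\E Y)^2.\qedhere
$$
\end{proof}

\section{Proof of the estimates for the uniform measure}\label{sec:solid}

The explicit bound \eqref{eq:solidexplicit} will follow by multiplying \eqref{eq:widths} along the principal axes, where the variances multiply to the determinant. This device was used by Alonso-Guti\'errez and Brazitikos \cite{AB} for volumes of hyperplane sections. For the asymptotic bound we need to know, in addition, that the left-hand inequality in \eqref{eq:widths} cannot be nearly tight along most principal axes unless every box containing $K$ is large. This is the content of the next proposition, which we state in a form that also covers the surface area measure. We write
$$
D_n^2=\frac{2(n+1)(n+2)}{1-n^{-1/2}}.
$$

\begin{proposition}\label{prop:upper}
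Let $K\subseteq\R^n$ be a convex body and let $\Sigma$ be a positive definite matrix with the following properties.
\begin{itemize}
\item[(a)] For every orthonormal basis $\{v_j\}_{j=1}^n$,
$$
\sum_{j=1}^n\frac{\langle\Sigma v_j,v_j\rangle}{w_K(v_j)^2}\leqslant\frac{n+11}{12}.
$$
\item[(b)] $w_K(u)^2\leqslant4n^2\langle\Sigma u,u\rangle$ for every $u\in\R^n$.
\item[(c)] $w_K(u)^2\leqslant D_n^2\langle\Sigma u,u\rangle$ for every $u$ in some subspace $E_0$ of codimension at most $\sqrt n$.
\end{itemize}
If $n$ is larger than an absolute constant, then every orthonormal basis $\mathbf u$ of eigenvectors of $\Sigma$ satisfies
$$
\rho(K,\mathbf u)^{\frac1n}\leqslant\frac{n}{\sqrt{6e\log n}}\left(1+O\left(\frac{\log\log n}{\log n}\right)\right).
$$
\end{proposition}

\begin{proof}
Let $\{v_j\}_{j=1}^n$ be an orthonormal basis with $\prod_jw_K(v_j)=b(K)$. Put $L=\Sigma^{-1/2}(K-K)$, so that $h_L(y)=w_K(\Sigma^{-1/2}y)$, and let $A$ be the matrix with rows
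$$
a_j=\frac{\sqrt{12}}{w_K(v_j)}\,\Sigma^{1/2}v_j,\qquad1\leqslant j\leqslant n.
$$
Then $|\det A|=12^{n/2}\sqrt{\det\Sigma}/b(K)$. Since the $u_j$ are eigenvectors of $\Sigma$, we also have $\prod_jh_L(u_j)=\prod_jw_K(u_j)/\sqrt{\det\Sigma}$. Consequently
\begin{equation}\label{eq:ratio}
\rho(K,\mathbf u)^{\frac1n}=\frac{|\det A|^{\frac1n}}{\sqrt{12}}\prod_{j=1}^nh_L(u_j)^{\frac1n}\leqslant\frac{|\det A|^{\frac1n}}{\sqrt{12}}\left(\frac1n\sum_{j=1}^nh_L(u_j)^2\right)^{\frac12}.
\end{equation}

Let $t_1,\dots,t_n$ be the eigenvalues of $A^TA$. By (a), $\sum_jt_j=\sum_j|a_j|^2\leqslant n+11$. Set
$$
\tau=\frac{\log^3n}{n},\qquad\Lambda=\log\frac1{e\tau}=\log n-3\log\log n-1,
$$
and assume that $n$ is so large that $\Lambda>0$. Let $F$ be the span of the eigenvectors of $A^TA$ whose eigenvalues are at most $\tau$. Write $k=\dim F$ and $\varepsilon=k/n$. Applying $t\leqslant e^{t-1}$ to the remaining $n-k$ eigenvalues, we get
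$$
(\det A)^2\leqslant\tau^ke^{n+11-(n-k)}=e^{11}(e\tau)^k,
$$
that is,
\begin{equation}\label{eq:det}
|\det A|^{\frac1n}\leqslant e^{\frac{11}{2n}}e^{-\varepsilon\Lambda/2}.
\end{equation}

We now estimate the last factor in \eqref{eq:ratio}. The body $L$ is symmetric and $h_L(a_j)=\sqrt{12}$. Hence every $x\in L$ satisfies
$$
\tau|P_{F^\perp}x|^2\leqslant|Ax|^2\leqslant12n,
$$
and so $h_L(y)\leqslant\sqrt{12n/\tau}\,|y|$ for $y\in F^\perp$. Let $E=\Sigma^{1/2}E_0$. By (c), $h_L(y)\leqslant D_n|y|$ for $y\in E$, and by (b), $h_L(y)\leqslant2n|y|$ for all $y$. Writing
$$
u_j=P_EP_Fu_j+P_{E^\perp}P_Fu_j+P_{F^\perp}u_j
$$
and using the subadditivity of $h_L$, we obtain
$$
h_L(u_j)\leqslant D_n|P_Fu_j|+2n|P_{E^\perp}P_Fu_j|+\frac{\sqrt{12}\,n}{\log^{3/2}n}.
$$
Now $\sum_j|P_Fu_j|^2=k$ and $\sum_j|P_{E^\perp}P_Fu_j|^2\leqslant\dim E^\perp\leqslant\sqrt n$. The triangle inequality in $\ell_2^n$ therefore yields
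\begin{equation}\label{eq:quadratic}
\left(\frac1n\sum_{j=1}^nh_L(u_j)^2\right)^{\frac12}\leqslant D_n\sqrt\varepsilon+2n^{\frac34}+\frac{\sqrt{12}\,n}{\log^{3/2}n}.
\end{equation}

Finally, $\sqrt\varepsilon\,e^{-\varepsilon\Lambda/2}\leqslant(e\Lambda)^{-1/2}$ for all $\varepsilon\geqslant0$. Inserting \eqref{eq:det} and \eqref{eq:quadratic} into \eqref{eq:ratio} gives
$$
\rho(K,\mathbf u)^{\frac1n}\leqslant e^{\frac{11}{2n}}\left(\frac{D_n}{\sqrt{12e\Lambda}}+n^{\frac34}+\frac{n}{\log^{3/2}n}\right).
$$
Since $D_n=\sqrt2\,n(1+O(n^{-1/2}))$, the proposition follows.
\end{proof}

The proof indicates what an extremal body should look like. It should contain chords of nearly the largest length allowed by \eqref{eq:widths} in about $n/\log n$ directions, and it should resemble a cube in the remaining ones. For integers $k\geqslant0$ and $l\geqslant2$ with $k+l=n$, we accordingly define
$$
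K_{k,l}=\left\{(x,y)\in\R^k\times\R^l:\ \frac{\|x\|_1}{R}+\|y\|_\infty\leqslant1\right\},\qquad R^2=\frac{(l+1)(l+2)}{6}.
$$
In particular, $K_{0,n}=[-1,1]^n$.

\begin{lemma}\label{lem:isotropic}
We have
\begin{equation}\label{eq:isotropic}
\Sigma(K_{k,l})=\frac{(l+1)(l+2)}{3(n+1)(n+2)}\,I.
\end{equation}
Consequently, $\lambda(n)\geqslant\rho(K_{k,l},\mathbf u)$ for every orthonormal basis $\mathbf u$. This value is a limit of ratios of linear images of $K_{k,l}$ whose covariance matrices have $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Let $B$ be the unit ball of a norm $\|\cdot\|_B$ on $\R^d$. Polar integration shows that the probability density proportional to $e^{-\|z\|_B}$ has covariance matrix $(d+1)(d+2)\Sigma(B)$. For $B=K_{k,l}$ this density is a product. Its first $k$ coordinates are independent two-sided exponential variables of variance $2R^2$. The last $l$ coordinates have density proportional to $e^{-\|y\|_\infty}$. By the same formula for the cube in $\R^l$, their covariance matrix is $\frac13(l+1)(l+2)I=2R^2I$. This proves \eqref{eq:isotropic}.

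Given $\mathbf u$ and $\delta>0$, define $T_\delta u_j=(1+j\delta)u_j$. Then $\Sigma(T_\delta K_{k,l})$ is a multiple of $T_\delta^2$, so it has distinct eigenvalues and the $u_j$ as eigenvectors. Moreover, $\rho(T_\delta K_{k,l},\mathbf u)\to\rho(K_{k,l},\mathbf u)$ as $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $n$ be large, and put $m=\lceil\log n\rceil$, $k=\lceil n/m\rceil$ and $l=n-k$. There is an orthonormal basis $\mathbf u$ such that
$$
\rho(K_{k,l},\mathbf u)^{\frac1n}\geqslant\frac{n}{\sqrt{6e\log n}}\left(1-O\left(\frac{\log\log n}{\log n}\right)\right).
$$
\end{lemma}

\begin{proof}
Write $K=K_{k,l}$, and note that $w_K(x,y)=2\max\{R\|x\|_\infty,\|y\|_1\}$.

Split $\{1,\dots,n\}$ into $k$ non-empty sets with at most $m$ elements each. The normalized indicator vectors of these sets are orthonormal, so they are the first $k$ columns of some orthogonal matrix. Let $u_1,\dots,u_n$ be the rows of this matrix. Among the first $k$ coordinates of each $u_j$ there is one which is at least $m^{-1/2}$. Hence
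$$
\prod_{j=1}^nw_K(u_j)\geqslant\left(\frac{2R}{\sqrt m}\right)^n.
$$

To bound $b(K)$, consider the Hartley matrix, whose entries are
$$
\frac1{\sqrt k}\left(\cos\frac{2\pi ij}{k}+\sin\frac{2\pi ij}{k}\right),\qquad0\leqslant i,j<k.
$$
It is orthogonal and its entries are at most $\sqrt{2/k}$ in absolute value. Its rows, together with the standard basis of $\R^l$, form an orthonormal basis of $\R^k\times\R^l$. Since $2R^2\leqslant n^2$ and $k\geqslant n/m$, this basis shows that
$$
b(K)\leqslant2^n\left(\frac{2R^2}{k}\right)^{\frac k2}\leqslant2^n(nm)^{\frac k2}.
$$
Using $\frac kn\leqslant\frac1m+\frac1n$ and $n^{1/m}\leqslant e$, we conclude that
$$
\rho(K,\mathbf u)^{\frac1n}\geqslant\frac{R}{\sqrt m}(nm)^{-\frac k{2n}}\geqslant\frac{R}{\sqrt{em}}\,m^{-\frac1{2m}}(nm)^{-\frac1{2n}}.
$$
As $R=\frac n{\sqrt6}\big(1+O(1/\log n)\big)$ and $m=\log n+O(1)$, this is the required estimate.
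\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solid}]
Let $\Sigma=\Sigma(K)$, let $\mathbf u$ be an orthonormal basis of eigenvectors of $\Sigma$, and let $\{v_j\}_{j=1}^n$ be any orthonormal basis. By \eqref{eq:widths} and \eqref{eq:Hadamard},
$$
\prod_{j=1}^n\frac{w_K(u_j)^2}{2(n+1)(n+2)}\leqslant\det\Sigma\leqslant\prod_{j=1}^n\langle\Sigma v_j,v_j\rangle\leqslant\prod_{j=1}^n\frac{w_K(v_j)^2}{12},
$$
which proves \eqref{eq:solidexplicit}.

For $n\geqslant4$ we have $2(n+1)(n+2)\leqslant4n^2$, so \eqref{eq:widths} shows that $\Sigma$ satisfies the hypotheses of Proposition \ref{prop:upper} with $E_0=\R^n$. This gives the upper estimate in \eqref{eq:solidasymptotic}. The lower estimate follows from Lemmas \ref{lem:isotropic} and \ref{lem:lower}.
\end{proof}

\section{The planar and three-dimensional cases}\label{sec:low}

We now specialize to the dimensions considered in \eqref{eq:DKKR}. The planar lower bound is the one found in \cite{DKKR}.

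\begin{proposition}\label{prop:low}
We have
$$
\lambda(2)=2\qquad\text{and}\qquad\frac{125}{27}\leqslant\lambda(3)\leqslant\left(\frac{10}{3}\right)^{\frac32}<6.09.
$$
\end{proposition}

\begin{proof}
The upper bounds are the cases $n=2$ and $n=3$ of \eqref{eq:solidexplicit}. For the cube $K_{0,n}$ we have $b(K_{0,n})=2^n$ and $w_{K_{0,n}}(u)=2\|u\|_1$, so that $\rho(K_{0,n},\mathbf u)=\prod_j\|u_j\|_1$. For the bases formed by the rows of the orthogonal matrices
\begin{equation}\label{eq:bases}
\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}\qquad\text{and}\qquad\frac13\begin{pmatrix}-1&2&2\\2&-1&2\\2&2&-1\end{pmatrix}
\end{equation}
this product equals $2$ and $(5/3)^3$, respectively. Lemma \ref{lem:isotropic} finishes the proof.
\end{proof}

\section{Boundary versions}\label{sec:boundary}

We first need a substitute for \eqref{eq:widths}. Let $\sigma_K$ be the normalized surface area measure on $\partial K$, and put
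$$
N=\int_{\partial K}\nu\otimes\nu\,d\sigma_K.
$$
The errors in the next lemma are controlled by $N$. Since $\tr N=1$, they can be significant only in a few directions.

\begin{lemma}\label{lem:surface}
Let $u\in S^{n-1}$, and write $w=w_K(u)$, $q=\langle Nu,u\rangle$ and $V=\langle\Sigma_\partial(K)u,u\rangle$. Then:
\begin{itemize}
\item[(i)] $V\leqslant\dfrac{1+11q}{12}\,w^2$, and if $n\leqslant3$, then $V\leqslant\dfrac{1+2q}{12}\,w^2$;
\item[(ii)] $V\geqslant\dfrac{1-q}{2n(n+1)}\,w^2$;
\item[(iii)] $V\geqslant\dfrac{w^2}{4n^2}$.
\end{itemize}
\end{lemma}

\begin{proof}
After a translation and a dilation, we may assume that the range of $\langle\cdot,u\rangle$ on $K$ is $[0,1]$. By \eqref{eq:coarea}, the distribution of $\langle\cdot,u\rangle$ under $\sigma_K$ can be written as $(1-r)\eta_0+r\eta_1$. Here $\eta_0$ is the probability measure with density proportional to $s$, $\eta_1$ is some probability measure on $[0,1]$, and
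$$
r=\int_{\partial K}\left(1-\sqrt{1-\langle\nu,u\rangle^2}\right)d\sigma_K\leqslant q.
$$
Lemma \ref{lem:variance} applies to $\eta_0$ with $p=n-1$. The variance of a mixture is at least the average of the variances, so $V\geqslant(1-r)\Var\eta_0$, and (ii) follows.

Bounding $V$ by the second moment about the mean of $\eta_0$, we get $V\leqslant\frac{1-r}{12}+r$. This proves the first part of (i). If $n\leqslant3$, then $s$ is concave, so $s(t)+s(1-t)$ is a non-increasing function of $|t-\frac12|$. The second moment of $\eta_0$ about $\frac12$ is therefore at most $\frac1{12}$. Hence $V\leqslant\frac{1-r}{12}+\frac r4$, which proves the second part.

We turn to (iii). The integral of $|\langle\nu,\theta\rangle|$ over $\theta\in S^{n-1}$ does not depend on the unit vector $\nu$. Thus $\sigma_K$ is a mixture of the probability measures $\sigma_\theta$ proportional to $|\langle\nu,\theta\rangle|\,d\sigma_K$, and it suffices to bound from below the variance $V_\theta$ of $\langle\cdot,u\rangle$ under each $\sigma_\theta$.

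For $z\in P_{\theta^\perp}K$, let $f_0(z)$ and $1-f_1(z)$ be the minimum and the maximum of $\langle\cdot,u\rangle$ on the chord $K\cap(z+\R\theta)$. Both $f_0$ and $f_1$ are convex functions with values in $[0,1]$, and each of them vanishes at some point. Let $Z$ be uniformly distributed in $P_{\theta^\perp}K$, and put $Y_i=f_i(Z)$ and $a=\E Y_0+\E Y_1$. By \eqref{eq:Cauchy}, the distribution of $\langle\cdot,u\rangle$ under $\sigma_\theta$ is the average of the distributions of $Y_0$ and $1-Y_1$. Lemma \ref{lem:convex} with $p=n-1$ now gives
$$
V_\theta=\frac{\Var Y_0+\Var Y_1}{2}+\frac{(1-a)^2}{4}\geqslant\frac14\left(\frac{a^2}{n^2-1}+(1-a)^2\right)\geqslant\frac1{4n^2},
$$
where the last step is the Cauchy--Schwarz inequality.
\end{proof}

For the lower bounds we use the same bodies as before. Their eigenvalues are harder to separate now, because a linear map changes the relative weights of the facets.

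\begin{lemma}\label{lem:surfaceisotropic}
Assume that $l(l+1)(l+2)>3n(n+1)$. Then $\lambda_\partial(n)\geqslant\rho(K_{k,l},\mathbf u)$ for every orthonormal basis $\mathbf u$. This value is a limit of ratios of linear images of $K_{k,l}$ for which $\Sigma_\partial$ has $n$ distinct eigenvalues.
\end{lemma}

\begin{proof}
Write $K=K_{k,l}$. Every facet of $K$ has an outer unit normal of the form
$$
\nu=h\left(\frac{\varepsilon}{R},\pm e_j\right),\qquad\varepsilon\in\{-1,1\}^k,\quad1\leqslant j\leqslant l,
$$
and lies at distance $h=(1+k/R^2)^{-1/2}\leqslant1$ from the origin. Decomposing $K$ into cones over its facets, we find that $|K|=\frac hn\cH^{n-1}(\partial K)$ and $\Sigma_\partial(K)=\frac{n+2}{n}\Sigma(K)$. By \eqref{eq:isotropic},
$$
\Sigma_\partial(K)=cI,\qquad c=\frac{(l+1)(l+2)}{3n(n+1)}>\frac1l.
$$

Let $Z$ have distribution $\sigma_K$ and let $\nu=\nu(Z)$. For a symmetric matrix $T$ close to $I$, the tangential Jacobian of $T$ on $\partial K$ is $\det T\,|T^{-1}\nu|$. Hence
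$$
\Psi(T):=\Sigma_\partial(TK)=T\,\frac{\E\big[|T^{-1}\nu|\,Z\otimes Z\big]}{\E|T^{-1}\nu|}\,T.
$$
This is a smooth map between spaces of symmetric matrices, and its derivative at $I$ satisfies
\begin{equation}\label{eq:derivative}
\tr\big(M\,d\Psi_I(M)\big)=2c\|M\|^2-\Cov\big(\langle M\nu,\nu\rangle,\langle MZ,Z\rangle\big).
\end{equation}
Let $M_0$ be the diagonal part of $M$. The law of $(Z,\nu)$ is invariant under changing the sign of a coordinate in both vectors. So the covariance in \eqref{eq:derivative} equals
\begin{equation}\label{eq:split}
\Cov\big(\langle M_0\nu,\nu\rangle,\langle M_0Z,Z\rangle\big)+2\sum_{a\neq b}M_{ab}^2\,\E[\nu_aZ_a\nu_bZ_b].
\end{equation}

The numbers $\nu_aZ_a$ are non-negative and add up to $h$. By the divergence theorem, $\E[\nu_aZ_a]=|K|/\cH^{n-1}(\partial K)=h/n$. Hence $\E[\nu_aZ_a\nu_bZ_b]\leqslant1/n$.

To handle the first term of \eqref{eq:split}, let $J$ be the index $j$ of the facet that contains $Z$. It is uniformly distributed in $\{1,\dots,l\}$. Let $m_1,\dots,m_l$ be the last $l$ diagonal entries of $M$. Up to additive constants, $\langle M_0\nu,\nu\rangle$ equals $h^2m_J$, and, by permutation symmetry, $\E[\langle M_0Z,Z\rangle\mid J]$ equals $\beta m_J$, where
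$$
\beta=\E[Z_{k+1}^2-Z_{k+2}^2\mid J=1]\in[0,1].
$$
The first term of \eqref{eq:split} is thus at most $\Var m_J\leqslant\|M_0\|^2/l$.

Altogether, \eqref{eq:split} is at most $2\|M\|^2/l$. Since $c>1/l$, \eqref{eq:derivative} shows that $d\Psi_I$ is injective. By the inverse function theorem, for small $\delta>0$ there are symmetric matrices $T_\delta$, tending to $I$ as $\delta\to0$, with
$$
\Sigma_\partial(T_\delta K)=\sum_{j=1}^n(c+j\delta)\,u_j\otimes u_j.
$$
As $\rho(T_\delta K,\mathbf u)\to\rho(K,\mathbf u)$, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundary}]
Let $\Sigma=\Sigma_\partial(K)$. Lemma \ref{lem:surface}(iii) shows that $\Sigma$ is positive definite and satisfies condition (b) of Proposition \ref{prop:upper}. For every orthonormal basis $\{v_j\}_{j=1}^n$ we have $\sum_j\langle Nv_j,v_j\rangle=1$, so Lemma \ref{lem:surface}(i) gives condition (a). If $\mathbf u$ is an orthonormal basis of eigenvectors of $\Sigma$, then (b), \eqref{eq:Hadamard}, (a) and the arithmetic-geometric mean inequality yield
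\begin{equation}\label{eq:chain}
\prod_{j=1}^n\frac{w_K(u_j)^2}{4n^2}\leqslant\det\Sigma\leqslant\prod_{j=1}^n\langle\Sigma v_j,v_j\rangle\leqslant\left(\frac{n+11}{12n}\right)^n\prod_{j=1}^nw_K(v_j)^2.
\end{equation}
This proves \eqref{eq:boundaryexplicit}.

Let $E_0$ be the span of the eigenvectors of $N$ whose eigenvalues are at most $n^{-1/2}$. Since $\tr N=1$, the codimension of $E_0$ is at most $\sqrt n$. Every unit vector $u\in E_0$ has $\langle Nu,u\rangle\leqslant n^{-1/2}$, so Lemma \ref{lem:surface}(ii) gives condition (c). The upper estimate in \eqref{eq:boundaryasymptotic} now follows from Proposition \ref{prop:upper}.

The parameters in Lemma \ref{lem:lower} satisfy $l=(1-o(1))n$. For large $n$ we may therefore apply Lemma \ref{lem:surfaceisotropic} to them, and this gives the lower estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:boundarylow}]
For $n\leqslant3$, the second part of Lemma \ref{lem:surface}(i) allows us to replace $n+11$ by $n+2$ in \eqref{eq:chain}. Thus $\lambda_\partial(n)\leqslant(n(n+2)/3)^{n/2}$, which is $8/3$ for $n=2$ and $5\sqrt5$ for $n=3$.

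The hypothesis of Lemma \ref{lem:surfaceisotropic} holds for $k=0$ and $l=n\geqslant2$. Applying that lemma to the cube, with the bases in \eqref{eq:bases}, we obtain the lower bounds.
\end{proof}

\end{document}
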